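\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\chz}{c_{\mathrm{HZ}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the Hofer--Zehnder capacity of twisted disc bundles\\ and Ma\~n\'e's critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

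\begin{abstract}
\noindent
We study the $\pi_1$-sensitive Hofer--Zehnder capacity of twisted disc bundles for arbitrary metrics and magnetic fields. Over every closed orientable surface of positive genus we show that it is finite below Ma\~n\'e's critical value and infinite above it. The finiteness holds in all dimensions. We also show that the value found by Bimmermann for constant curvature and constant field is a sharp upper bound under comparison hypotheses, and that it is attained as soon as the system is homogeneous on a single disc.
\end{abstract}

\section{Introduction and main results}

The Hofer--Zehnder capacity measures a symplectic manifold by the Hamiltonian flows it carries. It obstructs symplectic embeddings, and where it is finite almost every compact regular energy level contains a periodic orbit \cite[Ch.~4]{HZ}.

\begin{Definition}
A smooth function $H\geq 0$ on a symplectic manifold $(X,\omega)$ is admissible if it has compact support and equals $\max H$ on a non-empty open set. A non-constant periodic orbit is fast if its period is at most one. The capacity $\chz(X,\omega)$ is the supremum of $\max H$ over all admissible $H$ without fast orbits. The $\pi_1$-sensitive capacity $\chz^0(X,\omega)\geq \chz(X,\omega)$ is the supremum over all admissible $H$ without fast contractible orbits.
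\end{Definition}

\noindent
Replacing $H$ by $\max H-H$ gives the convention of \cite{B20}.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$. Let $\sigma$ be a closed two-form on $M$ which is \emph{weakly exact}, that is, zero on $\pi_2(M)$. On a surface of positive genus every two-form has this property. We consider
$$
D_\lambda M=\{(q,p)\in TM : |p|<\lambda\},\qquad \omega_\sigma=\dd\alpha-\pi^*\sigma ,
$$
where $\alpha$ is the canonical one-form. A contractible loop $\gamma$ in $M$ has a length $\ell(\gamma)$ and a flux $\Phi(\gamma)$, the integral of $\sigma$ over a capping disc. Put
$$
S_\lambda(\gamma)=\lambda\,\ell(\gamma)-\Phi(\gamma),\qquad
\lambda_c=\sup_{\gamma\ \text{non-constant}}\frac{\Phi(\gamma)}{\ell(\gamma)}\in[0,\infty].
$$
The energy $\lambda_c^2/2$ is Ma\~n\'e's critical value of the universal cover, see \cite{CFP} and Lemma~\ref{primitive}.

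Suppose that $\Sigma$ is a closed orientable surface of constant curvature $\kappa$ and that $\sigma$ is $s>0$ times the area form. Bimmermann \cite{B20,B23} proved that for $s^2+\kappa\lambda^2>0$ both capacities of $D_\lambda\Sigma$ are equal to
\begin{equation}\label{w}
w(\lambda)=\frac{2\pi\lambda^2}{s+\sqrt{s^2+\kappa\lambda^2}} .
\end{equation}
In positive genus her hypothesis says exactly that $\lambda<\lambda_c$. She also observed in \cite{B23} that on hyperbolic surfaces $\chz^0$ jumps to infinity at $\lambda_c$. Her arguments rest on the symmetry of the system: all orbits below $\lambda_c$ close up, and no orbit above $\lambda_c$ is contractible. Our main theorem shows that the threshold persists without any symmetry.

\begin{Theorem}\label{main}
Let $\Sigma$ be a closed connected orientable surface of positive genus, $g$ any Riemannian metric and $\sigma$ any two-form on $\Sigma$. Then
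$$
\chz^0(D_\lambda\Sigma,\omega_\sigma)<\infty\quad\text{if }\lambda<\lambda_c,
\qquad\qquad
\chz^0(D_\lambda\Sigma,\omega_\sigma)=\infty\quad\text{if }\lambda>\lambda_c .
$$
The first assertion holds for every closed manifold $M$ and every weakly exact $\sigma$.
\end{Theorem}

\noindent
Formula \eqref{w} also extends beyond the homogeneous case. For $\kappa\leq0$, $s>0$ and $s^2+\kappa\lambda^2>0$, let $R$ be the radius of the circular orbits of speed $\lambda$ in the plane with curvature $\kappa$ and field $s$. Thus $R=\lambda/s$ if $\kappa=0$, and $\tanh(\sqrt{-\kappa}R)=\sqrt{-\kappa}\,\lambda/s$ if $\kappa<0$.

\begin{Theorem}\label{comparison}
Let $(\Sigma,g)$ be a closed connected oriented surface of positive genus with curvature $K\geq\kappa$, and let $\sigma=f\,\mathrm{vol}_g$ with $f\geq s>0$. Assume that $s^2+\kappa\lambda^2>0$ and that no geodesic segment of length at most $2R$ has conjugate endpoints. Then
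$$
\chz(D_\lambda\Sigma,\omega_\sigma)\leq\chz^0(D_\lambda\Sigma,\omega_\sigma)\leq w(\lambda).
$$
Both inequalities are equalities if $K=\kappa$ and $f=s$ hold on all of $\Sigma$, or merely on one embedded geodesic disc of radius $2R$.
\end{Theorem}

\noindent
Here $\kappa\leq0$ by Gauss--Bonnet, and the condition on conjugate points is automatic if $K\leq0$. In positive genus the theorem contains the main result of \cite{B20}. For small radii it gives the leading term of the capacity without curvature assumptions.

\begin{Corollary}\label{asymptotics}
Let $(\Sigma,g)$ be any closed connected oriented surface of positive genus and $\sigma=f\,\mathrm{vol}_g$ with $f$ nowhere zero. Then
$$
\lim_{\lambda\to0}\lambda^{-2}\chz(D_\lambda\Sigma,\omega_\sigma)=\lim_{\lambda\to0}\lambda^{-2}\chz^0(D_\lambda\Sigma,\omega_\sigma)=\frac{\pi}{\min|f|}.
$$
\end{Corollary}

\begin{Remark}
For general metrics and fields, finiteness was known for small $\lambda$ if $\sigma\neq0$ (Schlenk \cite{Sch}), over the two-sphere (Benedetti--Zehmisch \cite{BZ}), and for forms that are not weakly exact on orientable manifolds (Groman--Merry \cite{GM}). Cieliebak, Frauenfelder and Paternain \cite{CFP} proposed that subcritical levels are displaceable when $\chi(M)=0$, and verified this in classes of examples. Displaceability of the disc bundle implies finiteness by \cite{Sch}. We prove finiteness directly and make no claim about displaceability. Contreras \cite{Co} and Merry \cite{Me} found contractible orbits of the magnetic flow on almost all subcritical levels. Theorem~\ref{main} gives this conclusion for the compact regular levels of an arbitrary autonomous Hamiltonian inside $D_{\lambda_c}M$.
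\end{Remark}

\begin{Remark}
We do not decide the single radius $\lambda=\lambda_c$. Nor do we decide whether the ordinary capacity $\chz$ is finite for $\lambda>\lambda_c$ in genus at least two. That question is open even for $\sigma=0$, see \cite{OP}.
\end{Remark}

\noindent
The proofs have three ingredients.

\emph{1. An upper bound by sweepouts.} We bound $\chz^0$ by the maximum of $S_\lambda$ on any family of loops that pulls $M$ into $\{S_\lambda<0\}$. The proof is a finite-dimensional version of the linking arguments of Hofer--Viterbo \cite{HV} and Hofer--Zehnder \cite{HZ}. A bound in the same spirit, by the diastole of a two-sphere without magnetic field, was obtained by Bimmermann and Sohn \cite{BS} using symplectic homology.

\emph{2. Construction of sweepouts.} Below $\lambda_c$ we use Taimanov's principle of throwing out cycles \cite{Ta}, in the form of Bangert's trick of moving one loop at a time \cite{Ba}. For Theorem~\ref{comparison} we use geodesic circles.

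\emph{3. A hypersurface without contractible characteristics.} Above $\lambda_c$ the kinetic energy may still have contractible orbits, so a different Hamiltonian is needed. We build it from the solutions of a viscous Hamilton--Jacobi equation on the universal cover, using Ancona's description \cite{An} of the Martin boundary.

\medskip\noindent
\textbf{Structure of the paper.} Section~\ref{s2} fixes notation, and Section~\ref{s3} proves the bound by sweepouts. Theorem~\ref{main} is proved in Section~\ref{s4}. Theorem~\ref{comparison} and its corollary are proved in Section~\ref{s5}.

\section{Twisted tangent bundles}\label{s2}

We identify vectors and covectors by $g$. Define $Y$ by $\langle Yu,u'\rangle=\sigma(u,u')$. For a function $G$ on $TM$ let $\partial_qG$ and $\partial_pG$ be its horizontal and vertical gradients. With the convention $\omega_\sigma(X_G,\cdot)=-\dd G$, Hamilton's equations are
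\begin{equation}\label{ham}
\dot q=\partial_pG,\qquad \nabla_tp=Y\dot q-\partial_qG .
\end{equation}
The contractible one-periodic orbits are the critical points of the action
$$
\int_0^1\big(\langle p,\dot q\rangle-G(q,p)\big)\,\dd t-\Phi(q).
$$
It is a standard consequence of Sard's theorem that their actions form a set of measure zero, see \cite{HZ,Sw}. The same holds for the set of lengths of closed geodesics.

Tildes denote lifts to the universal cover, and $\Gamma$ is the deck group. If $\dd\eta=\tilde\sigma$, then $\langle Yu,u'\rangle=\langle\nabla_u\eta,u'\rangle-\langle\nabla_{u'}\eta,u\rangle$. So for $G=|p-\eta(q)|$ the equations \eqref{ham} become
\begin{equation}\label{shifted}
\dot q=\frac{p-\eta(q)}{|p-\eta(q)|},\qquad \nabla_tp=\nabla_{\dot q}\eta .
\end{equation}

We need the usual dual description of $\lambda_c$, with control on derivatives.

\begin{Lemma}\label{primitive}
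If $\mu>\lambda_c$, then $\tilde\sigma$ has a smooth primitive $\theta$ with $\sup|\theta|<\mu$, all of whose covariant derivatives are bounded.
\end{Lemma}

\begin{proof}
Choose $\mu_0\in(\lambda_c,\mu)$, a primitive $\theta_0$ and a point $o\in\tilde M$. Let $u(x)$ be the infimum of $\mu_0\ell(c)-\int_c\theta_0$ over all paths $c$ from $o$ to $x$. This expression is non-negative on loops, so $u$ is finite. By the triangle inequality $u$ is locally Lipschitz, and $\theta_1=\theta_0+\dd u$ satisfies $|\theta_1|\leq\mu_0$ almost everywhere.

Lift a finite cover of $M$ by coordinate balls, a subordinate partition of unity and local primitives of $\sigma$. Call the lifts $U_i$, $\chi_i$ and $\alpha_i$. On $U_i$ write $\theta_1=\alpha_i+\dd u_i$, with $u_i$ vanishing at the centre. The $u_i$ are uniformly Lipschitz, and the differences $u_i-u_j$ are smooth with uniformly bounded derivatives. Let $u_i^\delta$ be the mollification of $u_i$ at scale $\delta$ and put
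$$
\theta=\theta_1+\dd\sum_i\chi_i(u_i^\delta-u_i)=\sum_i\chi_i(\alpha_i+\dd u_i^\delta)+\sum_i(u_i^\delta-u_i)\,\dd\chi_i .
$$
Then $|\theta|\leq\mu_0+O(\delta)$. On $U_j$ we have $\theta=\alpha_j+\dd\sum_i\chi_i(u_i^\delta+u_j-u_i)$, which is smooth with uniformly bounded derivatives for fixed $\delta$.
\end{proof}

\section{Hofer--Zehnder capacity via sweepouts}\label{s3}

\begin{Definition}
A $\lambda$-sweepout of $M$ is a smooth family of loops $\gamma_{a,r}:\R/\Z\to M$, indexed by $(a,r)\in P\times[0,1]$ for a closed $n$-manifold $P$, such that
\begin{itemize}
\item[a)] the loops $\gamma_{a,0}$ are constant, and the map $P\to M$, $a\mapsto\gamma_{a,0}$, has degree one modulo two;
\item[b)] $S_\lambda(\gamma_{a,1})<0$ for all $a\in P$.
\end{itemize}
Its width is $W=\max_{a,r}S_\lambda(\gamma_{a,r})$. The manifold $P$ need not be orientable.
\end{Definition}

\begin{Theorem}\label{sweep}
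If $M$ has a $\lambda$-sweepout of width $W$, then $\chz^0(D_\lambda M,\omega_\sigma)\leq W$.
\end{Theorem}

\noindent
For the rest of this section fix such a sweepout and an admissible $H$ on $D_\lambda M$ without fast contractible orbits. Let $m=\max H>0$. We must show that $m\leq W$.

\subsection{A discrete action functional}

Choose $\lambda'<\lambda$ with $\operatorname{supp}H\subset D_{\lambda'}M$. Choose $b>\max|\dot\gamma_{a,r}|$ that is not the length of any closed geodesic, iterates included. Let $F$ be a smooth function of $|p|$ with
$$
F=0\ \text{ for }|p|\leq\lambda',\qquad F\geq b\,(|p|-\lambda)^+,\qquad F=b\,(|p|-\lambda)\ \text{ for large }|p| .
$$
For $\tau\in[0,1]$ put $G_\tau=F-\tau H$. The gradients $\partial_qG_\tau$ and $\partial_pG_\tau$ are uniformly bounded. Fix $B\geq b$ with $|\partial_pG_\tau|\leq B$.

For large $N$ let $Q_N$ be the manifold of contractible geodesic polygons $q=(q_j)_{j\in\Z/N}$ with $N\,d(q_j,q_{j+1})<B+3$. Write $v_j=N\exp_{q_j}^{-1}(q_{j+1})$. Let $E_N\subset(TM)^N$ be the vector bundle over $Q_N$ with fibre $\prod_jT_{q_j}M$, equipped with the product of the Sasaki metrics. Define
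$$
\cA_\tau:E_N\to\R,\qquad \cA_\tau(q,p)=\frac1N\sum_j\big(\langle p_j,v_j\rangle-G_\tau(q_j,p_j)\big)-\Phi(q).
$$
For $\tau'\leq\tau$ we have
\begin{equation}\label{lip}
0\leq\cA_\tau-\cA_{\tau'}\leq(\tau-\tau')\,m .
\end{equation}

\begin{Lemma}\label{compact}
Fix $\tau$. Suppose that, along a sequence $N\to\infty$, points $z^N\in E_N$ satisfy $|\dd\cA_\tau(z^N)|\leq N^{-2}$. Then a subsequence of $\cA_\tau(z^N)$ converges to the action of a contractible one-periodic orbit of $G_\tau$.
\end{Lemma}

\begin{proof}
Let $\Pi$ denote parallel transport along an edge, and let $\mathfrak p=\max_j|p_j|$. The covariant derivatives of $\exp_x^{-1}(y)$ in $x$ and in $y$ are $-\mathrm{id}$ and $\Pi^{-1}$, up to errors $O(d(x,y)^2)$. Differentiating $\cA_\tau$ in $p_j$ and in $q_j$ therefore gives
\begin{align*}
v_j&=\partial_pG_\tau(q_j,p_j)+O(1/N),\\
N(p_j-\Pi p_{j-1})&=\tfrac12Y(v_j+\Pi v_{j-1})-\partial_qG_\tau(q_j,p_j)+O\big((1+\mathfrak p)/N\big).
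\end{align*}
Parametrised on $\R/\Z$, the polygons are uniformly Lipschitz. We may thus assume that they converge uniformly to a contractible loop $q$.

Suppose that $\mathfrak p\to\infty$ along a subsequence. By the second equation the vectors $p_j/\mathfrak p$ subconverge to a parallel unit vector field $\nu$ along the loop $q$. By the first equation $\dot q=b\nu$. Then $q$ is a closed geodesic of length $b$, which was excluded.

Hence $\mathfrak p$ is bounded. By Arzel\`a--Ascoli the points $(q_j,p_j)$ subconverge uniformly to a loop in $TM$, and the two equations show that it solves \eqref{ham}. The sums in $\cA_\tau$ converge to the corresponding integrals. The fluxes converge because the polygons converge uniformly and have bounded length.
\end{proof}

\subsection{Linking}

The points $\gamma_{a,r}(j/N)$ define a map $P\times[0,1]\to Q_N$. Let $\cB$ be the pullback of $E_N$ under this map, and let $e:\cB\to E_N$ be the natural map. Then $\dim\cB=n+1+nN$. For $|v|<b$ we have
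$$
\langle p,v\rangle-F(p)\leq\lambda|v|-(b-|v|)\,(|p|-\lambda)^+ .
$$
So $\cA_0\circ e$ is at most the value of $S_\lambda$ on the inscribed polygon, and it tends to $-\infty$ at infinity in $\cB$. For large $N$ it follows that
\begin{equation}\label{ends}
\cA_0\circ e\leq0\ \text{ over }r=0,\qquad \cA_0\circ e<0\ \text{ over }r=1,\qquad \sup\cA_0\circ e\leq W+o(1).
\end{equation}
Let $\cM_N$ be the set of smooth maps $\phi:\cB\to E_N$ that agree with $e$ on $\partial\cB$ and outside a compact set. Put
$$
c_N(\tau)=\inf_{\phi\in\cM_N}\ \sup_{\cB}\ \cA_\tau\circ\phi .
$$

\begin{Lemma}\label{link}
There is $\hbar>0$ such that $c_N(\tau)\geq\tau m+\hbar$ for all $\tau$ and all large $N$.
\end{Lemma}

\begin{proof}
Choose an interior point $(q_*,p_*)$ of $\{H=m\}$ such that $q_*$ is a regular value of $a\mapsto\gamma_{a,0}$. Choose a vector field $Z$ with $Z(q_*)=p_*$. There is a small $\delta>0$ such that $G_\tau(q,p)=-\tau m$ whenever $d(q,q_*)\leq\delta$ and $|p-Z(q)|\leq\delta$. For $0<\rho\leq\delta$ define a bounded section of $E_N$ by
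$$
p_j^*(q)=Z(q_j)+\frac{\delta\,v_j}{\sqrt{\rho^2+|v_j|^2}},
$$
and let $\cZ=\{(q,p^*(q)):q_0=q_*\}$. This is a closed submanifold of codimension $n+nN$.

Consider a point of $\cZ$ whose polygon has length $\ell=\frac1N\sum_j|v_j|\leq\rho$. The sum $\frac1N\sum_j\langle Z(q_j),v_j\rangle$ differs from $\int_qZ$ by $O(\ell^2)$. Both $\int_qZ$ and $\Phi(q)$ are $O(\ell^2)$, because $q$ bounds a disc of area $O(\ell^2)$. The function $t^2/(\rho+t)$ is convex for $t\geq0$. Therefore
$$
\cA_\tau\geq\tau m-C\ell^2+\frac\delta N\sum_j\frac{|v_j|^2}{\rho+|v_j|}\geq\tau m-C\ell^2+\frac{\delta\,\ell^2}{2\rho},
$$
with $C$ independent of $N$ and $\rho$. Fix $\rho$ so small that
\begin{equation}\label{gap}
\cA_\tau\geq\tau m+\ell^2\quad\text{on }\cZ\cap\{\ell\leq\rho\}.
\end{equation}

Now let $\phi\in\cM_N$. The set $\phi^{-1}(\cZ)$ is compact since $p^*$ is bounded. The restriction of $\phi$ to $r=0$ meets $\cZ$ transversally in an odd number of points, all with $\ell=0$. Make an arbitrarily small compactly supported perturbation of $\phi$, fixed over $r=0$, so that $\phi$ and $\phi|_{\partial\cB}$ become transverse to $\cZ$ and $\cA_0\circ\phi$ stays negative over $r=1$. Then $\phi^{-1}(\cZ)$ is a compact one-manifold, and one of its arcs joins $r=0$ to $r=1$. At the latter end $\ell>\rho$, by \eqref{gap} with $\tau=0$. So the arc contains a point with $\ell=\rho$, and there $\cA_\tau\geq\tau m+\rho^2$. Take $\hbar=\rho^2$.
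\end{proof}

\begin{Lemma}\label{almost}
For all $\tau$ and all large $N$ there is $z\in E_N$ with $|\cA_\tau(z)-c_N(\tau)|\leq1/N$ and $|\dd\cA_\tau(z)|\leq N^{-2}$.
\end{Lemma}

\begin{proof}
Write $c=c_N(\tau)$ and assume $1/N<\hbar$. Suppose that $|\dd\cA_\tau|>N^{-2}$ on the strip $\{|\cA_\tau-c|\leq1/N\}$. Choose a smooth $\chi:Q_N\to[0,1]$ that equals $1$ where $\max|v_j|\leq B+1$ and $0$ where $\max|v_j|\geq B+2$. Let
$$
U=\chi\,\nabla_q\cA_\tau+\nabla_p\cA_\tau ,
$$
where $\nabla_q$ and $\nabla_p$ are the horizontal and vertical parts of the gradient. Then $\dd\cA_\tau(U)\geq|U|^2$. Where $\chi\neq1$, some $j$ has $|v_j-\partial_pG_\tau|\geq1$, so $|U|\geq1/N$. Hence $|U|\geq N^{-2}$ on the whole strip.

Multiply $-U/|U|$ by a cut-off function of $\cA_\tau$ that is supported in the strip and equals one where $|\cA_\tau-c|\leq1/(2N)$. The resulting vector field is bounded and does not move polygons with $\max|v_j|\geq B+2$, so it is complete. In finite time its flow maps $\{\cA_\tau\leq c+1/(2N)\}$ into $\{\cA_\tau\leq c-1/(2N)\}$.

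The flow fixes $\{\cA_\tau\leq c-1/N\}$. This set contains $e(\partial\cB)$ by \eqref{lip}, \eqref{ends} and Lemma~\ref{link}. It also contains the image under $e$ of the complement of a compact set. So the flow preserves $\cM_N$, which contradicts the definition of $c$.
\end{proof}

\subsection{Proof of Theorem \ref{sweep}}

By \eqref{lip} the functions $c_N$ are $m$-Lipschitz, and by \eqref{ends} and Lemma~\ref{link} they are uniformly bounded. A subsequence converges to a continuous function $c:[0,1]\to\R$ with
$$
c(0)\leq W,\qquad c(\tau)\geq\tau m+\hbar .
$$
By Lemmas~\ref{compact} and~\ref{almost}, each $c(\tau)$ is the action of a contractible one-periodic orbit of $G_\tau$.

The set $\{|p|\leq\lambda'\}$ is invariant, and on it $G_\tau=-\tau H$. Since $H$ has no fast contractible orbits, a contractible one-periodic orbit in this set is constant and has action at most $\tau m<c(\tau)$. So our orbit lies in $\{|p|>\lambda'\}$ and is an orbit of $F$. Thus $c$ takes values in the action spectrum of $F$, which has measure zero and does not depend on $\tau$. Being continuous, $c$ is constant, and $m<c(1)=c(0)\leq W$. \qed

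\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Below the critical value}

Let $\lambda<\lambda_c$. By Theorem~\ref{sweep} it suffices to construct a $\lambda$-sweepout. All paths and homotopies below are taken stationary near their ends, so that concatenations are smooth.

There is a contractible loop $\beta$ with $S_\lambda(\beta)<0$. Let $o$ be its base point. Choose a based homotopy $\beta_t$ from the constant loop to $\beta$, and let $C_0=\max_tS_\lambda(\beta_t)\geq0$. Growing $k$ copies of $\beta$ one after the other gives a based homotopy $\beta^k_t$ from the constant loop to the $k$-th iterate of $\beta$. As $S_\lambda$ is additive under concatenation, $S_\lambda(\beta_t^k)\leq C_0$ for all $k$ and $t$.

Cover $M$ by balls $U_1,\dots,U_l$. Choose smooth functions $\chi_i:M\to[0,1]$ supported in $U_i$ with $\max_i\chi_i\equiv1$. For $x\in U_i$ choose a path $c_i^x$ from $x$ to $o$, depending smoothly on $x$ and of length at most a constant $C_1$. Define loops $\Lambda_i(x,t)$ based at $x$ as follows.
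\begin{itemize}
\item For $0\leq t\leq\frac12$, run along an initial piece of $c_i^x$ and back. The piece grows from a point to the whole path.
\item For $\frac12\leq t\leq1$, run along $c_i^x$, then along $\beta^k_{2t-1}$, then back along $c_i^x$.
\end{itemize}
For $x\notin U_i$ let $\Lambda_i(x,0)$ be the constant loop. Then
$$
S_\lambda(\Lambda_i(x,t))\leq2\lambda C_1+C_0,\qquad S_\lambda(\Lambda_i(x,1))\leq2\lambda C_1+k\,S_\lambda(\beta).
$$
Take $P=M$ and
$$
\gamma_{x,r}=\Lambda_1\big(x,r\chi_1(x)\big)*\dots*\Lambda_l\big(x,r\chi_l(x)\big).
$$
Then $\gamma_{x,0}=x$, and $S_\lambda(\gamma_{x,1})\leq l(2\lambda C_1+C_0)+kS_\lambda(\beta)$ is negative for large $k$. This proves the first assertion of Theorem~\ref{main} in all dimensions.

\subsection{Above the critical value}

Now let $M=\Sigma$ and $\lambda_c<\mu<\lambda$, and take $\theta$ from Lemma~\ref{primitive}. We construct admissible Hamiltonians with arbitrarily large maximum that have no non-constant contractible periodic orbits at all.

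Suppose first that $\Sigma$ is a torus. Average $\theta$ over large squares in $\Gamma=\Z^2$. A subsequence of the averages converges smoothly to an invariant primitive $\bar\theta$ with $|\bar\theta|\leq\mu$. Translation by $-\bar\theta$ identifies $(D_\lambda\Sigma,\omega_\sigma)$ with a neighbourhood of the zero section in the untwisted bundle. There we can use functions of the norm of a flat metric, whose non-constant closed orbits are never contractible.

From now on the genus is at least two. Then $g$ is conformal to a hyperbolic metric, and we identify $\tilde\Sigma$ conformally with $\mathbb H^2$.

\subsubsection{A viscous Hamilton--Jacobi equation}

For $\varepsilon>0$ let $\cE$ be the set of smooth one-forms $\eta$ on $\tilde\Sigma$ with
\begin{equation}\label{HJ}
\dd\eta=\tilde\sigma,\qquad \varepsilon\dv\eta+|\eta|^2=\mu^2 .
\end{equation}
This set is $\Gamma$-invariant. Every primitive of $\tilde\sigma$ has the form $\eta=\theta+\varepsilon\,\dd\log h$ with $h>0$ unique up to a constant factor. This Hopf--Cole substitution turns \eqref{HJ} into the linear equation
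$$
\cL h:=\varepsilon^2\Delta h+2\varepsilon\langle\theta,\dd h\rangle+\big(\varepsilon\dv\theta+|\theta|^2-\mu^2\big)h=0 .
$$
We take $\varepsilon$ so small that the last coefficient is bounded above by a negative constant. Then the maximum principle holds, and the Dirichlet problem on balls is solvable.

By Harnack's inequality and interior estimates, $\cE$ is compact in $C^\infty_{\mathrm{loc}}$. Since $\Gamma$ acts cocompactly, each covariant derivative of the forms in $\cE$ is uniformly bounded, and $|\eta(x)|$ attains its maximum on $\cE\times\tilde\Sigma$.

\begin{Lemma}\label{inside}
For small $\varepsilon$ this maximum is less than $\lambda$.
\end{Lemma}

\begin{proof}
Bochner's formula reads
$$
\tfrac12\Delta|\eta|^2=|\nabla\eta|^2+\langle\eta,\dd\dv\eta\rangle-\langle\eta,\dd^*\tilde\sigma\rangle+K|\eta|^2 .
$$
At a maximum of $|\eta|^2$ the left side is non-positive, and $\dd\dv\eta=0$ by \eqref{HJ}. Moreover $|\nabla\eta|^2\geq\frac12(\dv\eta)^2$. So at that point $(|\eta|^2-\mu^2)^2\leq C\varepsilon^2(1+|\eta|^2)$, where $C$ depends only on $g$ and $\sigma$. Hence $|\eta|^2\leq\mu^2+O(\varepsilon)$.
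\end{proof}

\noindent
We fix such an $\varepsilon$. A positive solution $k$ is \emph{minimal} if every solution $h$ with $0\leq h\leq k$ is a multiple of $k$. After multiplication by a positive function, $\cL$ is an operator of the kind in the following theorem.

\begin{Theorem}[Ancona \cite{An}]\label{ancona}
Consider an operator $\Delta+\langle Z,\nabla\,\cdot\,\rangle+V$ on $\mathbb H^2$, with $Z$ and $V$ smooth and bounded and $\sup V<0$. Let $\cG(\cdot,z)$ be its Green function with pole $z$, and fix a point $o$.
\begin{itemize}
\item[(i)] For $\xi\in\partial\mathbb H^2$ the limit $k_\xi=\lim_{z\to\xi}\cG(\cdot,z)/\cG(o,z)$ exists. The map $\xi\mapsto k_\xi$ is a homeomorphism from the circle $\partial\mathbb H^2$ onto the set of minimal positive solutions with value one at $o$.
\item[(ii)] There is $C$ such that $\cG(x,y)\leq C$ if $d(x,y)=1$, and $\cG(x,z)\leq C\,\cG(x,y)\,\cG(y,z)$ if $y$ lies on the geodesic from $x$ to $z$ at distance at least one from both ends.
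\end{itemize}
\end{Theorem}

\noindent
For small $a>0$ the function $e^{-a\,d(\cdot,y)}$ is a supersolution away from $y$. So $\cG(x,y)\leq C'e^{-a\,d(x,y)}$ for $d(x,y)\geq1$. In (ii) let $z$ tend to the endpoint $\xi$ of the ray from $x$ through $y$. This gives $k_\xi(x)\leq C''e^{-a\,d(x,y)}k_\xi(y)$. As $g$ is bi-Lipschitz to the hyperbolic metric, there is $r_0>0$ with the following property, where from now on $d$ is the distance of $g$:
\begin{equation}\label{growth}
d(x,y)\geq r_0\quad\Longrightarrow\quad \log h(y)-\log h(x)\geq1\ \text{ for some positive solution }h .
\end{equation}

Put $\eta_\xi=\theta+\varepsilon\,\dd\log k_\xi$. If a deck transformation pulls $\theta$ back to $\theta+\dd u$, then its action on $\cE$ is induced by multiplying the pullback of $h$ by $e^{u/\varepsilon}$. This action is linear and order preserving. So $\Gamma$ permutes the forms $\eta_\xi$.

\subsubsection{A field of convex bodies}

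The next two lemmas are where dimension two is used.

\begin{Lemma}\label{nocrit}
If $\eta\in\cE$ and $\eta\neq\eta_\xi$, then $\eta(x)\neq\eta_\xi(x)$ for every $x$.
\end{Lemma}

\begin{proof}
Suppose that $\eta(x)=\eta_\xi(x)$. Let $k=k_\xi$, and let $h$ be the solution corresponding to $\eta$ with $h(x)=k(x)$. Then $u=k-h$ is a non-zero solution with $u(x)=0$ and $\dd u(x)=0$. By \cite{HW} it vanishes to finite order at $x$, and its leading Taylor term is a harmonic polynomial of degree at least two. So there are four short segments issuing from $x$ on which $u$ has the signs $+,-,+,-$ in cyclic order.

Suppose that the two positive segments lie in the same component of $\{u>0\}$. Then there is a Jordan curve through $x$ on which $u\geq0$ and which encloses one of the negative segments. This contradicts the maximum principle. So $\{u>0\}$ has two different components $\Omega_1$ and $\Omega_2$.

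Let $u_i$ equal $u$ on $\Omega_i$ and zero elsewhere. For a continuous function $\varphi$ let $P_r\varphi$ be the solution on the ball $B_r(o)$ with boundary values $\varphi$. By the maximum principle $u_i\leq P_ru_i\leq k$, and $P_ru_i$ increases with $r$. By minimality the limit is $c_ik$ for some $c_i>0$. In particular $u_i\leq c_ik$. Since $\Omega_1$ and $\Omega_2$ are disjoint, $u_1/c_1+u_2/c_2\leq k$. Applying $P_r$ and letting $r\to\infty$ gives $2k\leq k$, a contradiction.
\end{proof}

\noindent
Define
$$
\cC_x=\{\eta(x):\eta\in\cE\}\subset T_x\tilde\Sigma,\qquad \cC=\bigcup_x\cC_x .
$$
The set $\cC_x$ is the image of the compact convex set of positive solutions with $h(x)=1$ under the affine map $h\mapsto\theta(x)+\varepsilon\,\dd h(x)$. The minimal solution $k_\xi/k_\xi(x)$ is an extreme point of that set. By Lemma~\ref{nocrit} it is the only preimage of $\eta_\xi(x)$. So $\xi\mapsto\eta_\xi(x)$ is a Jordan curve consisting of extreme points of the planar convex set $\cC_x$. It follows that $\cC_x$ has non-empty interior and that this curve is its whole boundary.

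Thus $\partial\cC$ is the disjoint union of the Lagrangian graphs of the $\eta_\xi$. By Lemma~\ref{inside}, $\cC/\Gamma$ is a compact subset of $D_\lambda\Sigma$. The graphs depend only continuously on $\xi$. The following estimate, familiar from the theory of holomorphic motions, makes up for this.

\begin{Lemma}\label{osgood}
There is $C$ such that $\zeta=\eta_{\xi'}-\eta_\xi$ satisfies $|\nabla\zeta|\leq C\,|\zeta|\,\big(1+\big|\log|\zeta|\big|\big)$ everywhere, for all $\xi'\neq\xi$.
\end{Lemma}

\begin{proof}
By \eqref{HJ} we have $\dd\zeta=0$ and $\varepsilon\dv\zeta=-\langle\eta_\xi+\eta_{\xi'},\zeta\rangle$. Identify a hyperbolic disc of radius one around the given point conformally with $\{|z|<1\}$. Write $\zeta=\operatorname{Re}(\Theta\,\dd z)$. Then $\bar\partial\Theta=a_1\Theta+a_2\bar\Theta$, where $a_1$ and $a_2$ are uniformly bounded in $C^1$. The function $\Theta$ is uniformly bounded, and by Lemma~\ref{nocrit} it has no zeros.

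Let $u$ be the Cauchy transform of the bounded function $\bar\partial\Theta/\Theta$. Then $u$ is uniformly bounded and $\Psi=e^{-u}\Theta$ is holomorphic without zeros. For a uniform constant $C_2$ the harmonic function $\psi=C_2-\log|\Psi|$ is at least one. Harnack's inequality gives $\psi(z)\geq(1-2|z|)\psi(0)$. On the disc of radius $r=1/(2\psi(0))$ we therefore have $\psi\geq\psi(0)-1$, and hence $|\Theta|\leq C|\Theta(0)|$. The interior gradient estimate on this disc gives
$$
|\nabla\Theta(0)|\leq Cr^{-1}|\Theta(0)|\leq C\,|\Theta(0)|\,\big(1+\big|\log|\Theta(0)|\big|\big).\qedhere
$$
\end{proof}

\subsubsection{Calibrated curves}

Call a $1$-Lipschitz curve $x:\R\to\tilde\Sigma$ \emph{calibrated} if there is $\xi$ such that, for every $\eta\in\cE$,
\begin{equation}\label{cal}
\langle\eta_\xi(x)-\eta(x),\dot x\rangle\geq\dist\big(\eta(x),\partial\cC_x\big)\quad\text{almost everywhere.}
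\end{equation}
Deck transformations map calibrated curves to calibrated curves.

\begin{Lemma}\label{quasi}
There is $C_3\geq1$ such that every calibrated curve satisfies
$$
d(x(t),x(t'))\geq|t-t'|/C_3-C_3\qquad\text{for all }t,t'.
$$
\end{Lemma}

\begin{proof}
We first find $T$ such that, starting at any time $t_0$, a calibrated curve reaches distance $r_0$ from $x(t_0)$ within time $T$. After a deck transformation, $x(t_0)$ lies in a fixed compact set. Let $\bar\eta\in\cE$ correspond to the sum of three different functions $k_\xi$. At each point $\bar\eta$ is a combination, with positive weights, of three different extreme points. So it lies in the interior of $\cC_x$. On the $r_0$-neighbourhood of the compact set we thus have $\dist(\bar\eta(x),\partial\cC_x)\geq\delta$ for some $\delta>0$. The form $\eta_\xi-\bar\eta$ is exact and has norm at most $2\lambda$. As long as the curve stays within distance $r_0$ of $x(t_0)$, integrating \eqref{cal} gives $\delta(t-t_0)\leq2\lambda r_0$. This yields $T$.

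By \eqref{cal}, the quotient $k_\xi/h$ is non-decreasing along the curve for every positive solution $h$. Together with \eqref{growth}, this shows that $\log k_\xi$ gains at least one between $t_0$ and some later time $t_1\leq t_0+T$. We iterate this and use $|\dd\log k_\xi|\leq2\lambda/\varepsilon$. For $t<t'$ we obtain
$$
\frac{2\lambda}{\varepsilon}\,d(x(t),x(t'))\geq\log k_\xi(x(t'))-\log k_\xi(x(t))\geq\frac{t'-t}{T}-1-\frac{2\lambda}{\varepsilon}\,T.\qedhere
$$
\end{proof}

\subsubsection{The Hamiltonian}

Let $\varrho(x,p)=\dist(p,\cC_x)$. This function is $\Gamma$-invariant, so it descends to $T\Sigma$. Outside the interior of $\cC$ we have $\varrho(x,p)=\min_\xi|p-\eta_\xi(x)|$. The minimum is attained at a unique $\xi=\xi(x,p)$, which therefore depends continuously on $(x,p)$. It follows that $\varrho$ is of class $C^1$ outside $\cC$, and that its differential is that of $|p-\eta_\xi(x)|$ with $\xi=\xi(x,p)$ held fixed. So $X_\varrho$ is given by \eqref{shifted} with $\eta=\eta_{\xi(x,p)}$.

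On the shell $\{1/j<\varrho<4/j\}\subset T\Sigma$ choose a smooth function $\varrho_j$ with
$$
|\varrho_j-\varrho|<\frac1{2j},\qquad |X_{\varrho_j}-X_\varrho|<\frac1j .
$$
The levels of $\varrho_j$ with values in $[2/j,3/j]$ are compact. By a \emph{$j$-orbit} we mean a lift to $T\tilde\Sigma$ of an orbit of $\varrho_j$ on one of these levels.

\begin{Lemma}\label{limit}
Let $(x_j,p_j)$ be $j$-orbits, for a sequence $j\to\infty$, with $x_j(0)$ bounded. Then a subsequence of $x_j$ converges locally uniformly to a calibrated curve.
\end{Lemma}

\begin{proof}
The orbits are uniformly Lipschitz. So a subsequence converges locally uniformly to a Lipschitz curve $(x,p)$ in $\partial\cC$, and the derivatives converge weakly. The curves $\xi_j(t)=\xi(x_j(t),p_j(t))$ converge locally uniformly to the curve $\xi(t)$ defined by $p(t)=\eta_{\xi(t)}(x(t))$.

By \eqref{shifted}, $\dot x_j$ is within $O(1/j)$ of an outer unit normal of $\cC_{x_j}$ at $\eta_{\xi_j}(x_j)$. In particular $x$ is $1$-Lipschitz. For every $\eta\in\cE$ we have
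$$
\langle\eta_{\xi_j}(x_j)-\eta(x_j),\dot x_j\rangle\geq\dist(\eta(x_j),\partial\cC_{x_j})-O(1/j),\qquad
\nabla_tp_j=\nabla_{\dot x_j}\eta_{\xi_j}+O(1/j).
$$
Both relations are linear in the derivatives, so they pass to the limit. This gives \eqref{cal} with $\xi(t)$ in place of $\xi$, and $\nabla_tp=\nabla_{\dot x}\eta_{\xi(t)}$ almost everywhere.

It remains to show that $\xi(t)$ is constant. The function $y(t)=|p(t)-\eta_{\xi(0)}(x(t))|$ is Lipschitz and vanishes at $t=0$. By Lemma~\ref{osgood} it satisfies $|\dot y|\leq Cy(1+|\log y|)$ almost everywhere on $\{y>0\}$. Osgood's uniqueness criterion gives $y\equiv0$. Hence $\xi(t)=\xi(0)$ by Lemma~\ref{nocrit}.
\end{proof}

\noindent
The space $(\tilde\Sigma,g)$ is Gromov hyperbolic, so local quasi-geodesics in it are global ones \cite[Ch.~3, Thm.~1.4]{CDP}. In particular there is $T_0$ with the following property. Every $2$-Lipschitz curve $x:\R\to\tilde\Sigma$ with
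\begin{equation}\label{local}
d(x(t),x(t'))\geq|t-t'|/C_3-C_3-1\qquad\text{whenever }|t-t'|\leq T_0
\end{equation}
is a quasi-geodesic, and so is not periodic.

For large $j$ the projection of every $j$-orbit satisfies \eqref{local}. Otherwise we could shift time and apply deck transformations to a sequence of counterexamples, and Lemma~\ref{limit} would produce a calibrated curve violating Lemma~\ref{quasi}. Fix such a $j$, so large that also $\{\varrho\leq4/j\}\subset D_\lambda\Sigma$.

Given $m>0$, choose a smooth $\chi:\R\to[0,m]$ that equals $m$ on $(-\infty,2/j]$ and $0$ on $[3/j,\infty)$. Extend $H=\chi\circ\varrho_j$ by $m$ inside the shell and by $0$ outside it. Then $H$ is admissible and $\max H=m$. Its non-constant orbits lift to reparametrised $j$-orbits, which are never closed. So $H$ has no non-constant contractible periodic orbit. As $m$ is arbitrary, $\chz^0(D_\lambda\Sigma,\omega_\sigma)=\infty$. \qed

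\section{Proof of Theorem \ref{comparison}}\label{s5}

Let $L(r)$ and $A(r)$ be the circumference and the area of a disc of radius $r$ in the simply connected plane of curvature $\kappa$. For $\kappa=-c^2<0$ they are $\frac{2\pi}{c}\sinh(cr)$ and $\frac{2\pi}{c^2}(\cosh(cr)-1)$. A direct computation shows that $\lambda L-sA$ attains its maximum at $r=R$ and is symmetric about $R$. More precisely,
\begin{equation}\label{model}
\max_{r\geq0}\big(\lambda L(r)-sA(r)\big)=w(\lambda),\qquad \lambda L(r)-sA(r)<0\iff r>2R .
\end{equation}

\subsection{Lower bound}

If $K$ and $f$ are constant on $\Sigma$, the bound $\chz\geq w(\lambda)$ is proved in \cite{B20,B23} with the Hamiltonian $I_1=w(|p|)$. In the model plane its flow runs once, counterclockwise, around each circular orbit in time one.

For the local statement we combine $I_1$ with a rotation. Let $(r,\varphi)$ be polar coordinates around a point $o$ of the model plane. The counterclockwise rotation of period one around $o$ is generated by
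$$
J=\langle p,2\pi\partial_\varphi\rangle-sA(r).
$$
It commutes with the flow of $I_1$. By \eqref{model}, applied with $|p|$ in place of $\lambda$, we have $J\leq|p|L(r)-sA(r)\leq I_1$. On $\{|p|\leq\lambda\}$ put
$$
I=2I_1-J\geq I_1\geq0 .
$$
Under the flow of $I$, the centre of the circular orbit through a point rotates around $o$ with period one. If that centre is $o$ itself, the flows of $J$ and $I_1$ agree, and hence so do those of $I$ and $I_1$. Thus every non-constant orbit of $I$ has minimal period one.

If $|p|=\lambda$, then $I\geq I_1=w(\lambda)$. If $r\geq2R$, then \eqref{model} gives
$$
J\leq-(\lambda-|p|)L(R),\qquad I_1\geq|p|L(R)-sA(R)=w(\lambda)-(\lambda-|p|)L(R).
$$
So again $I\geq I_1-J\geq w(\lambda)$. Hence for $w'<w(\lambda)$ the set $\{I\leq w'\}$ is a compact subset of $\{r<2R,\ |p|<\lambda\}$. By hypothesis the latter set embeds symplectically into $D_\lambda\Sigma$.

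Let $\chi$ be constant near $0=I(o,0)$ and zero on $[w',\infty)$, with $-1<\chi'\leq0$. Then $\chi\circ I$ is admissible and has no fast orbits. Its maximum can be made arbitrarily close to $w(\lambda)$. Therefore $\chz(D_\lambda\Sigma,\omega_\sigma)\geq w(\lambda)$.

\subsection{Upper bound}

We sweep out $\Sigma$ by geodesic circles. To parametrise them we need a starting direction at each centre. The Euler class obstructs such a choice on $\Sigma$, but not modulo two.

Choose a unit vector field on $\Sigma\setminus\{x_0\}$ that equals $(z/|z|)^{\chi(\Sigma)}$ in an oriented coordinate $z$ and an oriented orthonormal frame near $x_0$. Let $P$ be the real blow-up of $\Sigma$ at $x_0$, with projection $a\mapsto x(a)$. The projection has degree one modulo two. Since $\chi(\Sigma)$ is even, the vector field extends to a smooth family of unit vectors $u(a)\in T_{x(a)}\Sigma$, $a\in P$.

By compactness there is $r_1>2R$ such that no geodesic segment of length at most $r_1$ has conjugate endpoints. Regard the tangent planes as complex lines and put
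$$
\gamma_{a,r}(t)=\exp_{x(a)}\big(r\,r_1\,e^{2\pi it}u(a)\big).
$$
In geodesic polar coordinates around $x(a)$ the area form is $y\,\dd\rho\wedge\dd\varphi$, with $y>0$ for $0<\rho\leq r_1$. Since $K\geq\kappa$, Sturm comparison shows that $\vartheta=2\pi y/L$ is non-increasing in $\rho$ and at most one. Using $f\geq s$, we find for the circle of radius $\rho=rr_1>0$ that
\begin{align*}
S_\lambda(\gamma_{a,r})&=\int_0^{2\pi}\Big(\lambda\,y(\rho,\varphi)-\int_0^\rho fy\,\dd\rho'\Big)\dd\varphi\\
&\leq\big(\lambda L(\rho)-sA(\rho)\big)\cdot\frac1{2\pi}\int_0^{2\pi}\vartheta(\rho,\varphi)\,\dd\varphi .
\end{align*}
The last factor lies in $(0,1]$. By \eqref{model} the right side is at most $w(\lambda)$, and it is negative for $r=1$. So we have a $\lambda$-sweepout of width at most $w(\lambda)$, and Theorem~\ref{sweep} completes the proof. \qed

\subsection{Proof of Corollary \ref{asymptotics}}

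Orient $\Sigma$ so that $f>0$, and let $s=\min f$ and $\kappa=\min K$. For small $\lambda$ the hypotheses of Theorem~\ref{comparison} hold, and $w(\lambda)/\lambda^2\to\pi/s$. This gives the upper bound.

For the lower bound take normal coordinates at a minimum point of $f$, and substitute $(q,p)=(\lambda q',\lambda p')$ in the induced canonical coordinates. As $\lambda\to0$, the form $\lambda^{-2}\omega_\sigma$ and the function $|p|^2/\lambda^2$ converge in $C^\infty_{\mathrm{loc}}$ to their counterparts for the flat plane with constant field $s$. In the unit disc bundle of that plane we constructed admissible Hamiltonians without fast orbits whose maxima are arbitrarily close to $\pi/s$. Fix one of them. For small $\lambda$, Moser's argument on a large ball embeds a neighbourhood of its support symplectically into $(D_\lambda\Sigma,\lambda^{-2}\omega_\sigma)$. Hence $\liminf_{\lambda\to0}\lambda^{-2}\chz(D_\lambda\Sigma,\omega_\sigma)\geq\pi/s$. \qed

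\end{document}
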